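\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dC}{\overrightarrow{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Hamilton-Waterloo Problem on Complete Equipartite Graphs: Removing the Arithmetic Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keranen and Pastine decomposed the complete equipartite graph $K_{(v:m)}$, $m$ odd, into $s$ copies of one 2-factor and $r$ copies of another. Their cycle lengths have the form $an$ with $a\mid v$ and $n\mid m$, and they need several arithmetic conditions as well as $s,r\neq1$. We show that none of these conditions is needed when $v,n\geq5$. We then allow any number of different, non-uniform 2-factors. For all but finitely many pairs $(v,n)$ with $v\geq5$ and $n\geq3$, the directed complete cyclic multipartite graph $\dC_{(v:n)}$ can be decomposed into copies of any $v$ of its 2-factors. This includes all pairs with $v\geq5$ and $n\geq14$, and all large $v$ when $n=3$.
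\end{abstract}

\section{Introduction.}
Ringel's Oberwolfach problem asks for a series of dinners, at round tables of given sizes, at which every two guests are neighbors exactly once. In other words, it asks for a decomposition of a complete graph into copies of a 2-factor. The Hamilton-Waterloo problem has two dining rooms, so that $s$ of the factors are copies of $F_1$ and $r$ are copies of $F_2$. If the guests come in $m$ delegations of size $v$ and never sit beside a colleague, the graph to be decomposed is the complete equipartite graph $K_{(v:m)}$.

Liu \cite{Liu} settled the equipartite problem for one uniform 2-factor. For two 2-factors, Keranen and Pastine proved the following.

\begin{theorem}[\cite{KP}]\label{KP}
Let $m,n\geq3$ be odd with $n\mid m$. For $1\leq i\leq m/n$ let $a_i,b_i$ divide $v$. Let $F_1$ consist of $v/a_i$ cycles of length $a_in$ for each $i$, and let $F_2$ consist of $v/b_i$ cycles of length $b_in$ for each $i$. Let $s+r=v(m-1)/2$. Then $K_{(v:m)}$ can be decomposed into $s$ copies of $F_1$ and $r$ copies of $F_2$, provided that:
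\begin{itemize}
\item $s,r\neq1$;
\item $a_i=x_iz_i$ and $b_i=y_iz_i$, where $\gcd(x_i,z_i)=\gcd(y_i,z_i)=1$ and at most one of $x_i,y_i,z_i$ is even;
\item $v=x_iy_iz_iw_i$ or $v=2x_iy_iz_iw_i$ according as $x_iy_iz_i$ is odd or even, where $w_i\notin\{2,6\}$.
\end{itemize}
\end{theorem}

The abstract and the constructions of \cite{KP} also assume $4\nmid x_iy_iz_i$. The same authors \cite{KP2} later allowed a factor $2^k$ in one cycle length when $4^k\mid v$. Burgess, Danziger and Traetta \cite{BDT} treated several odd cycle lengths, each used in more than one factor. Burgess, Danziger, Pastine and Traetta \cite{BDPT} replaced $4^k$ by $2^{k+2}$, and under this hypothesis they also reached the case $1\in\{s,r\}$.

For large orders there are probabilistic results, beginning with \cite{GJKKO,KS}. A recent theorem of Kang, Methuku and Oviedo \cite{KMO} decomposes large regular graphs of even degree and density at least $3/4+o(1)$ into any list of 2-factors. It covers $K_{(v:m)}$ when $m\geq5$ and $vm$ is large enough. It does not cover small orders, or $K_{(v:3)}$ when triangles are present.

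In this paper we show that all three conditions of Theorem \ref{KP} can be deleted when $v,n\geq5$. They can also be deleted when $n=3$ and $v$ is at least an absolute constant $v_0$. If $v\geq5$ and $n\geq14$, or if $v\geq v_0$, the 2-factors may moreover all be different, and each of their $m/n$ pieces may have arbitrary cycle lengths divisible by $n$. Theorem \ref{main} states this in a more general form. It rests on two results for blown-up directed cycles, Theorems \ref{two} and \ref{all}.

We do not compute $v_0$, and we do not settle the case $n=3$, $v<v_0$. That case does contain exceptions, since $K_{(6:3)}$ has no triangle factorization.

\section{Basic Definitions and Results}
The \emph{directed complete cyclic multipartite graph} $\dC_{(v:n)}$ has parts $V_i$, $i\in\Z_n$, each a copy of a $v$-set $V$, and all arcs from $V_i$ to $V_{i+1}$. Its underlying graph is $C_{(v:n)}$. A 2-factor of $\dC_{(v:n)}$ is a spanning union of disjoint directed cycles.

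Permutations act on the right. A permutation has \emph{type $a$} if all its cycles have length $a$. We use the standard fact that transpositions forming a tree multiply, in any order, to a single cycle on its vertices.

\begin{definition}
A \emph{list} is a $v$-tuple $(A_c)$ of permutations of $V$. Its indices are called \emph{colors}. It is \emph{Latin} if its entries are the rows of a Latin square, that is, if $xA_c\neq xA_{c'}$ for all $x$ and all $c\neq c'$. Lists are multiplied entrywise, as in Norton \cite{N}. The set of products of $n$ Latin lists is $\LL^n$, or $\LL^n_v$.
\end{definition}

A 2-factorization of $\dC_{(v:n)}$ is the same as a sequence of $n$ Latin lists, one for each pair of consecutive parts. A cycle of length $a$ in the $c$-th entry of their product corresponds to a cycle of length $an$ in the $c$-th factor. So our task is to find lists in $\LL^n$ with given cycle structures.

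The set $\LL^n$ is preserved by permuting colors, and by multiplying all entries on one side by a fixed permutation. The inverse of a Latin list is Latin, so $\LL^n\subseteq\LL^{n+2}$.

In an abelian group let $T_d$ denote translation by $d$. In a cyclic group we write $g=T_1$. The next lemma is also the basis of the row-sum matrices of \cite{BDT,BDPT}.

\begin{lemma}[M. Hall \cite{H}]\label{hall}
Let $\Gamma$ be an abelian group of order $v$ whose elements have sum $\kappa$, and let $d_1,\ldots,d_v\in\Gamma$. If $\sum d_c=0$, then $(T_{d_c})\in\LL^2$. If $\sum d_c=\kappa$, then $(T_{d_c})\in\LL^3$, and the first of the three Latin lists can be any ordering $(T_{e_c})$ of the translations.
\end{lemma}
\begin{proof}
Hall's theorem says that a zero-sum sequence of length $v$ is the difference of two orderings of $\Gamma$. For the second claim apply it to $(d_c-e_c)$.
\end{proof}

We combine this with cycle switching in Latin squares (see \cite{W}). For a permutation $t$ and a set $U$ of colors, let $t^U$ be the list with entry $t$ on $U$ and the identity elsewhere. If $t=(x\ y)$, call $U$ \emph{$t$-closed} in a Latin list $A$ if
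\[
\{xA_c:c\in U\}=\{yA_c:c\in U\}.
\]
In that case $t^UA$ is Latin, and so $t^U=(t^UA)A^{-1}\in\LL^2$. The $t$-closed sets form a vector space under symmetric difference. Switches at disjoint transpositions can be made simultaneously.

\begin{definition}
Call $\{i,i+1\}$ \emph{edge $i$} of the cycle on $\Z_k$. A \emph{band} is a partition $(R,G,B)$ of these edges into three matchings. We regard a matching both as a subset of $\Z_k$ and as an involution.
\end{definition}

Replacing $g^{-1},1,g$ in the list of all translations by a band gives another Latin list. Say that two sets of colors \emph{cross} if all four regions of their Venn diagram are nonempty.

\begin{lemma}\label{cross}
Let $P$ and $Q$ cross, and let $(x_i,y_i,z_i)$ be disjoint triples in $V$. There is a Latin list in which $P$ is $(x_i\ y_i)$-closed and $Q$ is $(y_i\ z_i)$-closed for all $i$.
\end{lemma}
\begin{proof}
Identify the colors with $\Z_v$ so that $P\setminus Q$, $P\cap Q$, $Q\setminus P$ and the remaining colors are consecutive intervals. Put the two edges leaving $P$ in $B$ and the two edges leaving $Q$ in $R$, and extend greedily to a band. Then $R$ and $G$ preserve $P$, while $G$ and $B$ preserve $Q$. Identify $V$ with $\Z_v$ so that $(x_i,y_i,z_i)=(3i-1,3i,3i+1)$. Let $A_c$ send these points to $cR+3i$, $cG+3i$ and $cB+3i$, and send every other $x$ to $c+x$.
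\end{proof}

Finally, we need two known cases. The identity list lies in $\LL^3_v$ for $v\neq2,6$, because there are two orthogonal Latin squares of order $v$ \cite{BSP}. It lies in $\LL^5_v$ for $v\neq2$, because $C_{(v:5)}$ has a $C_5$-factorization \cite{ASSW,P} and every 5-cycle of $C_{(v:5)}$ is directed.

\section{From $C_{(w:n)}$ to $K_{(v:m)}$}
We pass to equipartite graphs in the same way as \cite{KP,KP2}.

\begin{theorem}[\cite{ASSW,Liu}]\label{liu}
Let $m\geq2$ and $n\geq3$. Then $K_{(v:m)}$ has a $C_n$-factorization if and only if $n\mid vm$, $v(m-1)$ is even, $n$ is even when $m=2$, and
\[
(v,m,n)\notin\{(2,3,3),(6,3,3),(2,6,3),(6,2,6)\}.
\]
\end{theorem}

\begin{lemma}\label{weight}
If $w\mid v$ and $K_{(v/w:m)}$ has a $C_n$-factorization, then $K_{(v:m)}$ can be decomposed into $v(m-1)/(2w)$ spanning subgraphs, each consisting of $vm/(wn)$ disjoint copies of $C_{(w:n)}$.
\end{lemma}
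\begin{proof}
Replace each vertex by $w$ vertices and each edge by $K_{w,w}$.
\end{proof}

\section{Two exceptional factors}
In this section $v=2u\geq6$, $V=\Z_v$ and $t=(0\ u)$. We let two colors absorb the sum condition of Lemma \ref{hall}.

\begin{lemma}\label{pair}
Let $d_3,\ldots,d_v\in\Z_v$ and $D=u-\sum_{c\geq3}d_c$. Suppose that $\eta\xi$ is conjugate to $g^D$ or to $tg^D$. Then $\LL^5$ contains a list $(\xi',\eta',g^{d_3},\ldots,g^{d_v})$ with $\xi'$ conjugate to $\xi$ and $\eta'$ conjugate to $\eta$.
\end{lemma}
\begin{proof}
We may assume that $\eta\xi$ equals $g^D$ or $tg^D$. The displacements $x\eta-x$ sum to $0$, while the elements of $\Z_v$ sum to $u$. So some $d_2$ is not a displacement, and $\rho=\eta^{-1}g^{d_2}$ has no fixed point. Put $d_1=D-d_2$ and $t'=g^{-d_2}tg^{d_2}=(p\ p')$.

We first find a Latin list $A$ with $A_1=\rho$, $A_2=1$ and a $t'$-closed set of odd size. Adams, Bryant and Buchanan \cite{ABB} proved that a partial Latin square of order at least $6$ consisting of two full rows and two full columns can be completed. So it suffices to fill columns $p$ and $p'$. Let $\delta$ send each symbol in column $p$ to the symbol of the same row in column $p'$. We need a derangement $\delta$ that has an odd cycle and contains the arcs $p\to p'$ and $p\rho\to p'\rho$. These arcs extend to a derangement with a 3-cycle, unless they form a 2-cycle and $v=6$.

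In that case $\eta g^{-d_2-3}$ fixes $0$ and $3$. If $d_2$ were the only missing displacement of $\eta$, this permutation would move $1,2,4,5$ by four distinct amounts, none of them $0$ or $3$. But then it maps $\{1,4\}$ onto $\{2,5\}$, and so moves $1$ and $4$ equally. Hence there is another choice of $d_2$. The 2-cycle occurs only for $d_2=0\eta-3$, so this choice works.

Exchange the first two entries of $A$ to get $A'$, and let $U$ be an odd $t'$-closed set of $A'$. Then
\[
A(t'^UA')^{-1}=(\rho,\rho^{-1},1,\ldots,1)\,t'^U\in\LL^2.
\]
The set $U\sd\{1\}$ has even size. Order the translations so that it corresponds to a union of pairs $\{g^j,g^{j+u}\}$, each of which is $t'$-closed. By Lemma \ref{hall}, $t'^{U\sd\{1\}}(g^{d_c})\in\LL^3$. The product of our two lists is
\[
(\eta^{-1}tg^D,\ g^{-d_2}\eta g^{d_2},\ g^{d_3},\ldots,g^{d_v}).
\]
Omitting both switches gives the same list without the factor $t$.
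\end{proof}

\begin{lemma}\label{product}
Let $b\geq2$ divide $v$, and let $b'=b/\gcd(b,2)$. A permutation with cycle lengths $b'k_1,b'k_1,\ldots,b'k_j,b'k_j$ is a product of two permutations of type $b$.
\end{lemma}
\begin{proof}
Work on $\Z_b\times J$ with $|J|=v/b$. Define $(i,x)\xi=(i+1,x)$ and $(i,x)\eta=(i+1,x\eta_i)$, where $\eta_0\eta_1\cdots\eta_{b-1}=1$. Both have type $b$, and $(i,x)\eta\xi=(i+2,x\eta_i)$. Any $\eta_i$ not specified below is the identity.

If $b$ is even, let $\eta_0=\eta_1^{-1}$ have cycle lengths $k_1,\ldots,k_j$. If $b$ is odd, let $\eta_2$ have these cycle lengths on one half of $J$ and fix the other half. Let $\eta_1$ exchange the halves, and put $\eta_0=(\eta_1\eta_2)^{-1}$. Then $(\eta\xi)^b$ acts on $\{0\}\times J$ as $\eta_0\eta_2\eta_1=\eta_2^{-1}(\eta_1^{-1}\eta_2\eta_1)$. In both cases $\eta\xi$ has the required cycle lengths.
\end{proof}

\begin{lemma}\label{three}
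Let $a_1,\ldots,a_v$ divide $v$, with $a_1=a_2=a_3=b\geq2$. Then $\LL^5$ contains a list with types $a_1,\ldots,a_v$.
\end{lemma}
\begin{proof}
For $c\geq3$ choose $d_c$ of order $a_c$, and let $k$ be the order of $D=u-\sum d_c$. Negating the $p$-primary component of $d_3$ changes that of $D$ by the $p$-primary component of $2d_3$. One of the two resulting values has order at least that of their difference. Choosing signs prime by prime, we may assume that $b'$, the order of $2d_3$, divides $k$.

If $v/k$ is even, Lemma \ref{product} applies to $g^D$. If $v/k$ is odd, then $k$ is even and $b\mid k$, so $b'\mid k/2$. Now $tg^D$ has two cycles of length $k/2$ and $v/k-1$ of length $k$, so Lemma \ref{product} applies to it. Lemma \ref{pair} completes the proof.
\end{proof}

\section{One exceptional factor}
\begin{definition}
A permutation $\zeta$ of $\Z_k$ is \emph{good} if $(g^{e_1}\zeta,g^{e_2},\ldots,g^{e_k})\in\LL^3_k$ for some ordering $e_1,\ldots,e_k$ of $\Z_k$.
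\end{definition}

\begin{lemma}\label{insert}
Let $\zeta$ be good, and let $\Gamma$ be an abelian group of order $v$ containing $\Z_k$. Choose coset representatives, and let $\tilde\zeta$ act as $\zeta$ on each coset of $\Z_k$. If $\sum d_c=\kappa$, then $(T_{d_1}\tilde\zeta,T_{d_2},\ldots,T_{d_v})\in\LL^5_v$.
\end{lemma}
\begin{proof}
Let the three Latin lists of order $k$ act on every coset. For each $x\in\Gamma\setminus\Z_k$ add a color with entries $T_x,T_{-x},T_x$. The product is $(T_{e_1}\tilde\zeta,T_{e_2},\ldots,T_{e_v})$ for an ordering $(e_c)$ of $\Gamma$. Multiply on the left by $(T_{d_c-e_c})\in\LL^2$.
\end{proof}

\begin{lemma}\label{slide}
Let $e_R,e_G,e_B\in\Z_k$ be distinct, and suppose that $(R,G,B)$ and $(R^*-e_R,\,G-e_G,\,B-e_B)$ are bands.
\begin{enumerate}[a)]
\item $R^*R$ is good.
\item Suppose that $k$ is even, that edges $-1,0,1,2$ lie in $B,G,R,B$ respectively, that $e_G$ is even, and that $e_R,e_B$ are odd. Then $R^*(0\ 2)R$ is good.
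\end{enumerate}
\end{lemma}
\begin{proof}
Name the colors $R,G,B$ and $j\in\Z_k\setminus\{0,\pm1\}$. Let $X$ consist of the first band and the entries $g^j$. Let $X'$ consist of the second band and the entries $g^{-j}$. Extend $e_R,e_G,e_B$ to an ordering of $\Z_k$, and put $Z=(g^{e_c})$. For every matching $M$ we have $(M-e)g^e=g^eM$. So the entries of $X'ZX$ are $g^{e_R}R^*R$ in color $R$ and $g^{e_c}$ elsewhere. This proves a).

For b), let $t=(0\ 2)$, and let $U$ consist of $R$, $G$ and the even colors $j$. Under these entries of $X$, the images of $0$ are $1$ and all even elements, and so are the images of $2$. Hence $t^UX$ is Latin. The set $W=U\setminus\{R\}$ has $k/2$ colors, and we give them the even values $e_c$. Then $Zt^W$ is Latin. The product $X'(Zt^W)(t^UX)$ is as required.
\end{proof}

\begin{lemma}\label{good}
There is a good permutation $\zeta$ of $\Z_k$ such that:
\begin{enumerate}[a)]
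\item $\zeta$ is a $k$-cycle, if $k\geq5$ is odd;
\item $\zeta$ has type $3$, if $3\mid k$ and $k\geq6$;
\item $\zeta g^u$ is a $k$-cycle, if $k=2u\geq6$;
\item $\zeta g^u$ has type $u$, if $k=2u$ and $u\geq5$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $e=(e_R,e_G,e_B)$. When two classes of a band are given, the third consists of the remaining edges.

a) Take $R=\{2,4,\ldots,k-1\}$, $B=\{0\}$, $R^*=R+1$ and $e=(3,0,1)$. Then $R\cup R^*$ is a spanning path, and $\zeta=R^*R$ works.

b) Let $R,G,B$ be the edges congruent to $0,1,2$ modulo $3$. Take $R^*=R+1$, $e=(1,0,3)$ and $\zeta=R^*R$.

c) If $\zeta$ is a cycle on $u$ consecutive points, then $\zeta g^u$ is a $k$-cycle by the fact about trees. For odd $u$, take $R=\{0,2,\ldots,u-3\}$, let $B$ be the odd edges, and put $R^*=R+1$, $e=(1,0,2)$ and $\zeta=R^*R$.

For $u=2h\geq6$, put $f=h$ if $h$ is odd and $f=k+1-h$ if $h$ is even. Take
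\[
R=\{1,3,\ldots,f-2\}\cup\{f+1,f+3,\ldots,k-2\},\quad G=\{0,f\},\quad B=R+1,
\]
with $R^*=R+1-f$ and $e=(-f,0,1)$. The second band is then $(B,G,R)$. Both $R$ and $R^*$ preserve the interval $[1-h,h]$, and they agree outside it. Inside it they use each edge other than edge $0$ exactly once. Together with $(0\ 2)$ these edges form a tree, so $\zeta=R^*(0\ 2)R$ is a cycle on the interval.

For $k=8$ use the same bands with $f=3$. This gives $\zeta=(7\,1\,2\,3\,0\,6)$ and $\zeta g^4=(0\,2\,7\,5\,1\,6\,3\,4)$.

d) Take
\[
R=\{1\}\cup\{5,7,\ldots,u\}\cup\{u+3\},\qquad B=\{2,4,\ldots,u-1\}+\{0,u\},
\]
with $R^*=R-1$ and $e=(-1,0,u)$. The two bands coincide, and
\[
\zeta=R^*(0\ 2)R=(0,2)\,(4,6,\ldots,u+1,u,u-2,\ldots,5)\,(u+2,u+4,u+3).
\]
The cycles of $\zeta g^u$ are
\begin{gather*}
(0,\ u+2,\ 4,\ [u+6,6,u+8,8,\ldots,2u-1,u-1],\ 1,\ u+1),\\
(2,\ u,\ [2u-2,u-2,2u-4,u-4,\ldots,u+5,5],\ u+4,\ 3,\ u+3).
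\end{gather*}
Each bracket contains $u-5$ points, so both cycles have length $u$.
\end{proof}

\begin{lemma}\label{one}
Let $v\geq5$ and $a,b\mid v$, and suppose that $v$ is odd or $b=1$. Then $\LL^5$ contains a list with one entry of type $a$ and $v-1$ entries of type $b$.
\end{lemma}
\begin{proof}
Let $v$ be odd. In $\Z_v$ take $d_1=0$, and let the other $d_c$ be $v/b$ and $-v/b$ equally often. If $a=1$ use Lemma \ref{hall}. Otherwise use Lemma \ref{insert}, together with Lemma \ref{good}a) for $k=a\geq5$, or Lemma \ref{good}b) for $a=3$ and $k=v$.

Now let $v$ be even and $b=1$. The case $a=1$ is known. In $\Z_v$ take $d_1=v/2$ and all other $d_c=0$. For $a=2$ use Lemma \ref{hall}. For $a\geq5$ use Lemma \ref{insert}, together with Lemma \ref{good}c) and $k=a$ if $a$ is even, or Lemma \ref{good}d) and $k=2a$ if $a$ is odd.

Let $a=4$ and $v=4w$, and put $\tau=\prod_{j=0}^{w-1}(j\ \ j+w)$. The four translations by multiples of $w$ form a closed set for each of these transpositions. Hence $\tau^{\{1,2,3,4\}}(g^{2w},1,\ldots,1)\in\LL^3$. Lemma \ref{cross}, with triples $(j,j+w,j+2w)$, gives $\tau^{\{2,3,4\}}\in\LL^2$. So $(\tau g^{2w},1,\ldots,1)\in\LL^5$, and $\tau g^{2w}$ has type $4$.

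Let $a=3$. If $4\mid v$, use Lemmas \ref{insert} and \ref{good}b) with $\Gamma=\Z_2\times\Z_{v/2}$, $k=v/2$ and all $d_c=0$. Otherwise $v=6w$ with $w$ odd. Replace each vertex in a $\dC_5$-factorization of $\dC_{(w:5)}$ by six vertices. This gives $w$ spanning unions of copies of $\dC_{(6:5)}$. Decompose the copies in one union by Lemma \ref{six} of the Appendix, and all other copies into $\dC_5$-factors.
\end{proof}

\section{Hamilton-Waterloo problem on directed complete cyclic multipartite graphs.}
\begin{theorem}\label{two}
Let $n\geq5$ be odd, let $a,b\mid v$, and let $s,r\geq0$ with $s+r=v$. If $v\geq5$, then $\dC_{(v:n)}$ can be decomposed into $s$ $\dC_{an}$-factors and $r$ $\dC_{bn}$-factors. For $v=2,3,4$, such a decomposition exists if and only if the number of factors that are Hamilton cycles is, respectively, equal to $1$, different from $1$, and even.
\end{theorem}
\begin{proof}
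For existence it suffices to take $n=5$. Let $v\geq5$ be odd. If $1\in\{s,r\}$, use Lemma \ref{one}. Otherwise use Lemma \ref{hall} in $\Z_v$, grouping the elements of each order into pairs $d,-d$ and triples $d,d,-2d$.

Let $v\geq6$ be even. By Lemma \ref{three} we may assume that $b=1$ and $s\leq2$. The identity list is known, and Lemma \ref{one} covers $s=1$. So let $s=2$ and $a\geq2$.

If $v\neq6$, let $\rho$ have type $a$. Extend the Latin rectangle with rows $\rho,1$ to a Latin square. Exchanging these two rows shows that $(\rho,\rho^{-1},1,\ldots,1)\in\LL^2$, and we multiply by the identity list in $\LL^3$. If $v=6$, use Lemma \ref{pair} with $D=3$ and $\xi=\eta^{-1}(0\ 3)g^3$. For $a=6,3,2$ take $\eta=g$, $g^2$ and $(0\,3)(1\,2)(4\,5)$ respectively. Each time $\xi$ also has type $a$.

It remains to treat $v\leq4$. A Latin list of order $2$ has one odd entry. A Latin list of order $3$ consists of maps $x\mapsto ex+d_c$ with a common $e$ and $\sum d_c=0$, and this property passes to products. A Latin square of order $4$ is isotopic to a group table, so it has an even number of odd rows. This proves necessity.

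Sufficiency follows from Lemma \ref{hall}. Use $\Z_2\times\Z_2$ if $v=4$, there is no Hamilton cycle, and type $2$ occurs an even number of times. Use $\Z_v$ in all other cases.
\end{proof}

\section{Arbitrary 2-factors}
\begin{theorem}\label{all}
There is a constant $v_0$ such that the following holds. Let $v\geq5$ and $n\geq3$, and suppose that $n\geq14$ or $v\geq v_0$. Let each of $F_1,\ldots,F_v$ be a disjoint union of directed cycles on $vn$ vertices, with all lengths divisible by $n$. Then $\dC_{(v:n)}$ can be decomposed into copies of $F_1,\ldots,F_v$.
\end{theorem}

The condition on the lengths is necessary, and Theorem \ref{two} shows that $v\geq5$ cannot be lowered. Dividing the cycle lengths of $F_c$ by $n$ gives a partition $\lambda_c$ of $v$. We need a list in $\LL^n$ with cycle structures $(\lambda_c)$.

\subsection{Many parts}
\begin{lemma}\label{gate}
Let $v\geq7$ and $u=\lfloor v/2\rfloor$. For any disjoint transpositions $t_1,\ldots,t_u$ and any sets of colors $S_1,\ldots,S_u$, we have $\prod_j t_j^{S_j}\in\LL^6$.
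\end{lemma}
\begin{proof}
It suffices to find three Latin lists whose $t_j$-closed sets together span all sets of colors, for each $j$. Each list then contributes one element of $\LL^2$ to the product.

Let $v$ be even, and label $V$ so that $t_j=(j\ \ j+u)$. By ordering the translations, we can make the pairs of any perfect matching of the colors closed. Two perfect matchings forming a Hamilton cycle span all even sets. Piotrowski \cite{P} showed that $K_{v,v}$ can be decomposed into copies of any of its 2-factors, except for two 6-cycles when $v=6$. Decompose the complete bipartite graph on colors and symbols into $u$ copies of $C_6\cup C_{2v-6}$. Split the $j$-th copy into two perfect matchings, and use them as the columns moved by $t_j$. In this third list each $t_j$ has a closed set of size $3$.

Let $v$ be odd. Take a color $\infty$ and a partition of the other colors into pairs $P_1,\ldots,P_u$. There is a Latin list in which $P_i$ ($i\neq j$) and $P_j\cup\{\infty\}$ are $t_j$-closed for each $j$. It is the usual singular direct product. Start from an idempotent Latin square of order $u$, double each row, column and symbol, and add a row, column and symbol $\infty$. Fill the off-diagonal blocks with squares of order $2$. Fill each diagonal block, together with $\infty$, with a square of order $3$ having $\infty$ in cell $(\infty,\infty)$.

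Number the colors $1,\ldots,v$. For the first list take $\infty=v$ and $P_i=\{2i-1,2i\}$. For the second take $\infty=1$ and $P_i=\{2i,2i+1\}$. For the third take $\infty=3$, and pair the $i$-th and $(i+u)$-th terms of $1,2,4,5,\ldots,v$. Index these last pairs so that $1\notin P_1$, $v\notin P_u$, and $2j\notin P_j$ for all $j$. For $u=3$ use the order $\{4,7\},\{2,6\},\{1,5\}$. For $u\geq4$ such an indexing exists by the marriage theorem, since each index excludes at most two pairs and each pair at most two indices.

Suppose that a nonempty set $T$ meets every $t_j$-closed set of all three lists evenly. By the first two lists, the complement of $T$ is $[1,2j-1]$, $\{2j\}$ or $[2j+1,v]$. If this is a single color, it lies in a pair $P_i$ of the third list with $i\neq j$. Otherwise $T$ or its complement is an initial interval containing between $2$ and $2u-2$ of the paired colors, so $T$ splits at least two pairs of the third list. In both cases $T$ meets a closed pair oddly. This contradiction shows that the closed sets span.
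\end{proof}

\begin{proof}[Proof of Theorem \ref{all} for $n\geq14$]
Let $V=\{1,\ldots,v\}$ and $t_i=(i\ \ i+1)$. For each $c$, cut $V$ into intervals whose sizes are the parts of $\lambda_c$. Let $S_i$ be the set of colors for which $i$ and $i+1$ lie in one interval. The product of the lists $t_i^{S_i}$, in any order, has cycle structures $(\lambda_c)$. For $v\geq7$, take first the odd $i$ and then the even $i$. By Lemma \ref{gate} the product lies in $\LL^{12}$.

For $v=5,6$, start with any 2-set $P_0$ of colors. Given $P_{i-1}$ with $2\leq|P_{i-1}|\leq v-2$, choose a 2-set $Q_i$ with exactly one element in $P_{i-1}$. We can arrange that $|Q_i\cap S_i|$ is $0$ if $|S_i|\leq1$, is $2$ if $|S_i|\geq v-1$, and is $1$ otherwise. Then $P_i=Q_i\sd S_i$ again has size between $2$ and $v-2$. Since $Q_i$ crosses $P_{i-1}$, Lemma \ref{cross} puts each of the $v$ brackets in
\[
(t_1^{Q_1})(t_1^{P_1}t_2^{Q_2})\cdots(t_{v-2}^{P_{v-2}}t_{v-1}^{Q_{v-1}})(t_{v-1}^{P_{v-1}})=t_1^{S_1}\cdots t_{v-1}^{S_{v-1}}
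\]
in $\LL^2$. So the theorem holds for $n=12$ and all $v\geq5$, and hence for all even $n\geq12$.

For odd $n\geq15$, note that $(g^\kappa,1,\ldots,1)\in\LL^3$ by Lemma \ref{hall}. Choose $\pi$ with cycle structure $\lambda_1$. By the case $n=12$ and conjugation, $\LL^{12}$ contains a list with first entry $\pi g^{-\kappa}$ and further structures $\lambda_2,\ldots,\lambda_v$. Multiply the two lists.
\end{proof}

\subsection{Large parts}
It is enough to treat $n\in\{3,4\}$. We adapt the strategy of Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO}, including their encoding by wheels and their rewiring of one layer by a permutation. We need the following special cases of three known theorems.

\begin{theorem}[\cite{KKOT}, in the form of \cite{EJ}]\label{pack}
For $\gamma>0$ there is $\varepsilon>0$ such that the following holds for large $v$. Let $H\subseteq\dC_{(v:n)}$ have all in- and out-degrees equal to $dv\geq v/2$. Suppose that any two vertices of a part have $(d^2\pm\varepsilon)v$ common neighbors in each adjacent part. Then any collection of at most $(d-\gamma)v$ 2-factors of $\dC_{(v:n)}$ can be packed into $H$, keeping every vertex in its part.
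\end{theorem}

\begin{theorem}[\cite{AY}]\label{nibble}
For $k\geq3$ and $\gamma>0$ there is $\varepsilon>0$ such that the following holds for large $N$. Suppose that a $k$-uniform hypergraph on $N$ vertices has all degrees $(1\pm\varepsilon)\Delta>0$ and all codegrees at most $\Delta/N^{1/3}$. Given at most $N$ vertex sets of size at least $N^{1/3}$, some matching covers all but a fraction $\gamma$ of each.
\end{theorem}

A multipartite graph is \emph{$(\varepsilon,h)$-typical}, with given densities between its parts, if the common neighborhood of any at most $h$ vertices in any part has the size predicted by the product of the densities, up to a factor $1\pm\varepsilon$.

\begin{theorem}[Keevash \cite{K}, in the form of {\cite[Section 3.4]{GJKKO}}]\label{wheels}
For $\ell\geq1$ and $0<p\leq1/2$ there are $h\geq3$ and $\varepsilon>0$ such that the following holds for large $v$. Let $H$ be an $(\varepsilon,h)$-typical graph with parts $V_0,\ldots,V_{n-1}$ of size $v$ and $S$ of size $\lfloor pv\rfloor$. Let its densities be $p^2$ between consecutive $V_i$, $p$ between $S$ and each $V_i$, and $0$ otherwise. Suppose that:
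\begin{itemize}
\item each vertex of $V_i$ has equally many neighbors in $V_{i-1}$, $V_{i+1}$ and $S$;
\item each vertex of $S$ has the same number of neighbors, a multiple of $\ell$, in every $V_i$.
\end{itemize}
Then $H$ can be decomposed into wheels whose hubs lie in $S$ and whose rims are directed $\ell n$-cycles of $\dC_{(v:n)}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{all} for large $v$]
Identify both $V$ and the colors with $\Z_v$. For each pair $(\ell,p)$ take $h$ and $\varepsilon$ from Theorem \ref{wheels}. Then choose $\gamma$ sufficiently small, and then $\mu=\mu(\ell,p)$ sufficiently small in terms of $\gamma$. Implied constants below depend only on $\ell$ and $p$. Put $q=\lceil1/\mu(1,1/10)\rceil$ and $L=4q$.

\begin{description}
\item[Case A] At least $v/2$ of the $\lambda_c$ have at least $v/2$ points in parts larger than $L$. Put $\ell=1$, $p=1/10$ and $\sigma=g$.
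\item[Case B] Otherwise, put $p=1/(2L)$ and $\sigma=1$. By the pigeonhole principle there is $\ell\leq L$ such that at least $pv$ of the $\lambda_c$ have at least $pv$ points in parts equal to $\ell$.
\end{description}
In either case let $S$ be a set of $\lfloor pv\rfloor$ such colors. Only finitely many pairs $(\ell,p)$ can occur, so one $v_0$ will serve for all of them. It suffices to find $(\tau_c)\in\LL^n$ such that $\tau_c\sigma$ has cycle structure $\lambda_c$.

\medskip\noindent\emph{Step 1: reserved vertices.}
For $c\in S$ and each $i$, choose independently a random set $X_{c,i}\subseteq V_i$ of size $\ell\lfloor pv/\ell\rfloor$. In Case B, choose $\tau_c$ with structure $\lambda_c$ such that $X_{c,0}$ is a union of its $\ell$-cycles.

In Case A, first delete from $X_{c,0}$ the points $c+jq$, $0\leq j<\lfloor v/q\rfloor$. Each color and each point is involved in at most $\mu v$ deletions. The arcs $x\to x+1$ with $x\in X_{c,0}$ now form paths with at most $2q$ points each and at most $v/5$ points in total. These paths fit greedily into the parts of $\lambda_c$ larger than $L$. Indeed, if one did not fit, each such part would be more than half full, which needs more than $v/4$ points. So there is a permutation $\tau_c$ fixing $X_{c,0}$ pointwise such that $\tau_c\sigma$ has structure $\lambda_c$.

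In both cases $\tau_c$ preserves $X_{c,0}$. Its restriction to $X_{c,0}$ may be replaced by any permutation of type $\ell$ without changing the structure of $\tau_c\sigma$.

\medskip\noindent\emph{Step 2: splitting the arcs.}
Let $\delta=p(1-p)$. For each $i$, independently split the $v$ differences between $V_i$ and $V_{i+1}$ at random into three sets. The first two have sizes $v-|S|+\lceil\gamma v\rceil$ and $\lfloor\delta v\rfloor$. This decomposes $\dC_{(v:n)}$ into regular digraphs $H_1,H_2,H_3$, where $H_3$ has density $p^2-\gamma+o(1)$.

By the bounded differences inequality and a union bound, we may assume that the following counts are as predicted by the densities, up to $O(\mu v)$.
\begin{enumerate}[(i)]
\item The number of common neighbors, in any $V_i$ or in $S$, of at most $h$ distinct vertices and colors. Each adjacency may refer to a specified $H_j$, to the relation $x\in X_{c,i}$, or to its negation.
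\item For $c\in S$, $y\in V_1$ and $z\in V_{n-1}$, the number of $x\in V_0\setminus X_{c,0}$ such that $(x,y)$ and $(z,x\tau_c)$ are arcs of $H_2$.
\end{enumerate}
For (ii) we use that the differences were chosen after the $\tau_c$.

Replace each arc $(z,x)$ of $H_1$ entering $V_0$ by $(z,x\sigma)$. Pack the $F_c$ with $c\notin S$ into the resulting digraph by Theorem \ref{pack}, and undo the replacement. This deals with all colors outside $S$, and leaves $O(\gamma v)$ arcs of $H_1$ at each vertex.

\medskip\noindent\emph{Step 3: routes.}
For $c\in S$ and $x_0\in V_0\setminus X_{c,0}$, a \emph{route} is a directed walk $x_0,x_1,\ldots,x_{n-1},x_0\tau_c$. It \emph{uses} its $n$ arcs and the $n$ pairs $(c,x_i)$. We find a route for every such $(c,x_0)$, with no arc or pair used twice.

Form a $2n$-uniform hypergraph whose vertices are the arcs of $H_2$ and the pairs $(c,x)$ with $c\in S$ and $x\in V_i\setminus X_{c,i}$. Its edges are the routes that use only these. Every degree is
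\[
(1\pm O(\mu))\,\delta^n(1-p)^{n-1}v^{n-1}.
\]
To see this, choose the color if it is not given, and then the missing vertices one at a time, using (i). An arc is compatible with about $p(1-p)^2v=\delta(1-p)v$ colors. Choosing $x_0$ outside $X_{c,0}$ is equivalent to choosing $x_0\tau_c$ outside it. The only count not covered by (i) is that for a middle arc when $n=3$, and this is (ii).

Two hypergraph vertices fix at least three of the $n+1$ parameters $c,x_0,\ldots,x_{n-1}$, where we may use $x_0\tau_c$ in place of $x_0$. So all codegrees are $O(v^{n-2})$. By Theorem \ref{nibble} there is a matching that leaves at most $\gamma v$ elements uncovered in each of the following sets:
\begin{itemize}
\item the arcs of $H_2$ at a given vertex;
\item the pairs containing a given vertex, or a given color;
\item the pairs $(c,x_0)$ with a given value of $x_0\tau_c$.
\end{itemize}

At most $\gamma v^2$ routes are still missing. Choose them greedily in $H_3$, with inner vertices $x_i\in X_{c,i}$. Avoid used arcs and pairs, and avoid vertices already chosen $\sqrt\gamma\,v$ times in this greedy stage. At each choice (i) gives at least $p^5v/2$ candidates, of which only $O(\sqrt\gamma\,v)$ are excluded.

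\medskip\noindent\emph{Step 4: completion.}
Let $H$ consist of all unused arcs and all unused pairs $(c,x)$ with $c\in S$. At each vertex it differs in $O(\sqrt\gamma\,v)$ edges from the graph formed by $H_3$ and the pairs with $x\in X_{c,i}$. So $H$ is $(\varepsilon,h)$-typical with the densities of Theorem \ref{wheels}.

A vertex of $V_i$ that lies on routes of $j$ colors has $|S|-j$ neighbors in each of $V_{i-1}$, $V_{i+1}$ and $S$. For $i=0$ this uses that $\tau_c$ preserves $X_{c,0}$. A color $c$ has $|X_{c,0}|$ neighbors in each $V_i$, and this is a multiple of $\ell$. Hence Theorem \ref{wheels} applies. For $c\in S$, the routes of $c$ and the rims of the wheels with hub $c$ form a 2-factor. Its permutation agrees with $\tau_c$ outside $X_{c,0}$ and has type $\ell$ on $X_{c,0}$, as required.
\end{proof}

\section{Main Result}
\begin{definition}
A 2-regular graph is a \emph{$(w,n)$-factor} if all its cycle lengths are multiples of $n$ and its cycles can be grouped into pieces of $wn$ vertices. It is \emph{piecewise uniform} if this can be done so that the cycles within each piece have equal length.
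\end{definition}

\begin{theorem}\label{main}
Let $m\geq2$ and $n\geq3$, let $w\geq5$ divide $v$, and suppose that $K_{(v/w:m)}$ has a $C_n$-factorization. In particular one may take $w=v\geq5$ whenever $m$ is odd and $n\mid m$.
\begin{enumerate}[a)]
\item Let $n\geq5$ be odd, and let $F_1,F_2$ be piecewise uniform $(w,n)$-factors on $vm$ vertices. Then $K_{(v:m)}$ can be decomposed into $s$ copies of $F_1$ and $r$ copies of $F_2$ for all $s,r\geq0$ with $s+r=v(m-1)/2$.
\item Let $n\geq14$ or $w\geq v_0$. Then $K_{(v:m)}$ can be decomposed into copies of any $v(m-1)/2$ given $(w,n)$-factors on $vm$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
The remark about $w=v$ is Theorem \ref{liu}. Assign $w$ of the required 2-factors to each spanning subgraph of Lemma \ref{weight}. Decompose the $i$-th copy of $C_{(w:n)}$ in that subgraph into the $i$-th pieces of these factors. This is possible by Theorem \ref{two} in case a), and by Theorem \ref{all} in case b).
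\end{proof}

The 2-factors of Theorem \ref{KP} are piecewise uniform $(v,n)$-factors. So its three conditions can be dropped for $v,n\geq5$, and for $n=3$ and $v\geq v_0$.

\section{Applications}
\begin{corollary}\label{uniform}
Let $m\geq3$ be odd, and let $M,N\mid vm$. Put $n=\gcd(M,N)$ and $w=\lcm(M,N)/n$. Suppose that:
\begin{itemize}
\item $w\geq5$, and either $n\geq5$ is odd or $n\geq14$;
\item $w\mid v$, or $m$ and $vm/\lcm(M,N)$ have a common prime divisor.
\end{itemize}
Then $K_{(v:m)}$ can be decomposed into $s$ $C_M$-factors and $r$ $C_N$-factors for all $s,r\geq0$ with $s+r=v(m-1)/2$.
\end{corollary}
\begin{proof}
If $w\mid v$, apply Theorems \ref{liu} and \ref{main}. Otherwise let $p$ be a common prime divisor. Decompose $K_{(v:m)}$ into $K_{(vm/p:p)}$ and $p$ disjoint copies of $K_{(v:m/p)}$. The copies account for $e=v(m/p-1)/2$ factors, and $e\leq(s+r)/2$. Say $s\geq e$. If $e>0$, decompose the copies into $C_M$-factors by Theorem \ref{liu}. Then apply the first case to $K_{(vm/p:p)}$.
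\end{proof}

\begin{example}
$K_{(24:5)}$ can be decomposed into $s$ $C_{15}$-factors and $48-s$ $C_{40}$-factors for every $0\leq s\leq48$. For these lengths, the constructions on $C_{(v:5)}$ in \cite{KP2} need $64\mid v$, and those in \cite{BDPT} need $32\mid v$.
\end{example}

Since $C_{(v:3)}=K_{(v:3)}$ and $C_{(v:4)}=K_{(2v:2)}$, Theorem \ref{all} also reaches two families that lie below the degree thresholds of \cite{KMO}.

\begin{corollary}
Let $v\geq v_0$. Then $K_{(v:3)}$ can be decomposed into any $v$ given 2-regular graphs of order $3v$ whose cycle lengths are multiples of $3$. Likewise $K_{(2v:2)}$ can be decomposed into any $v$ given 2-regular graphs of order $4v$ whose cycle lengths are multiples of $4$.
\end{corollary}

\section{Appendix}
\begin{lemma}\label{six}
$\dC_{(6:5)}$ can be decomposed into one $\dC_{15}$-factor and five $\dC_5$-factors.
\end{lemma}
\begin{proof}
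On $\Z_6$ take the band $R=(1\,2)(3\,4)$, $G=(0\,1)(4\,5)$, $B=(2\,3)(5\,0)$, and let $t=(0\ 2)$. Each column of the following array is a Latin list. For the third and fourth columns this was shown in the proof of Lemma \ref{slide}.
\[
\begin{array}{|c|c|c|c|c|}
\hline
R&g^5&g^3&tR&g\\
G&1&t&tG&1\\
B&g^2&g&B&g^3\\
g^3&g&g^4t&tg^2&g^2\\
g^4&g^3&g^2t&tg^4&g^5\\
g^2&g^4&g^5&g^3&g^4\\
\hline
\end{array}
\]
The first row has product $(0\,1\,4)(2\,5\,3)$, and every other row has product $1$.
\end{proof}

\end{document}
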